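\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\pal}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Lf}{\Lambda^{\flat}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Algebraicity and Getzler's equation]
{Algebraicity and the Solution of Getzler's Equation for
Semisimple Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $G$-function of a semisimple Frobenius manifold is defined by a quadrature.
This quadrature is shown to be elementary whenever the structure connection is
gauge equivalent to an algebraic one and the spectrum is rational: a power of
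$e^G$ is a rational function of the algebraic coordinates and the genus zero
periods. For every algebraic semisimple Frobenius manifold, $e^G$ is an algebraic
function. The proof computes the $p$-curvature of the isomonodromic
$\tau$-function, and applies also to Schlesinger systems of any rank. The polar
part of $dG$ along a caustic of arbitrary type is expressed in terms of the
$F$-manifold alone.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves that, for every semisimple Frobenius manifold of algebraic
origin and with rational spectrum, the $G$-function has the form
\[
G=\frac1N\log f\,,
\]
where $N$ is a positive integer and $f$ is a rational function of the algebraic
coordinates and the genus zero periods. Formulae of this kind have been found one
family at a time. Strachan \cite{St} obtained them for Coxeter groups and for the
extended affine Weyl groups of type $A$, using Hertling's analysis of dihedral
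caustics \cite{He}, and conjectured one for Jacobi groups. Hurwitz spaces were
treated in \cite{KK,KS,KKZ} by means of the Bergman $\tau$-function. The argument
given here needs no knowledge of the caustics, no positivity of the degrees and
no superpotential.

The $G$-function is the solution of Getzler's equation \cite{Ge}. It generates
the elliptic Gromov--Witten invariants and fixes the first dispersive correction
to the associated integrable hierarchy. The notation follows \cite{D}. Thus $\M$
is an $n$-dimensional Frobenius manifold with flat frame
$\pal_\alpha=\pal/\pal t^\alpha$, Euler field $E$ and grading operator
$\mu={\rm diag}(\mu_\alpha)$, and the canonical coordinates $u_i$ are the
eigenvalues of $\U=E\circ$. Dubrovin and Zhang \cite{DZ} proved Givental's
formula \cite{Gi}
\begin{equation}
G=\log\tau_I-\frac1{24}\log J\,,\qquad
d\log\tau_I=-\frac12\sum_{i<j}\mu^i_j\,\mu^j_i\;d\log(u_i-u_j)\,,
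\label{G}
\end{equation}
where $J=\det(\pal t^\alpha/\pal u_i)$ and $\mu^i_j$ is the matrix of $\mu$ in
the frame $\pal/\pal u_i$. Only the differential of $\log\tau_I$ is explicit
here. Even when this differential is algebraic, its integral could a priori be
any abelian integral.

To state the result, put $\theta=z\,\pal/\pal z$ and write the first structure
connection in the flat frame as
\begin{equation}
D_X=\pal_X+z^{-1}X\circ\,,\qquad Z=\theta-z^{-1}\U+\mu\,.
\label{first}
\end{equation}
Let $Y$ be a smooth connected complex algebraic variety with function field $k$,
let $\BB\subset Y$ be a small ball, and let $K\supset k$ be the field of
meromorphic functions on $\BB$. Fix a holomorphic map $\BB\to\M$ along which the
$u_i$ are distinct, and pull everything back to $\BB$. The map need not be open.
An {\sl algebraic model} of $\M$ over $Y$ is a matrix $\Pi\in GL_n(K[z])$ such
that, in the frame $(\pal_1,\ldots,\pal_n)\Pi$, the matrices of $Z$ and of $D_X$,
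for all rational vector fields $X$ on $Y$, have entries in $k[z,z^{-1}]$. The
$u_i$ are then algebraic over $k$, and on replacing $Y$ by a finite cover it will
be assumed that $u_i\in k$. The {\sl period field} $\PP\subset K$ is generated
over $k$ by the coefficients of $\Pi$.

If the structure constants are algebraic functions of the $t^\alpha$ one may take
$\Pi=1$. The same is true for the extended affine Weyl groups, with $e^{t^n}$ as
one of the coordinates on $Y$. If $\M$ is constructed by choosing a primitive
form in the Brieskorn lattice of an algebraic family of functions, as in
\cite{DS}, then any algebraic basis of that lattice gives a model. In this case
$\Pi$ is usually transcendental.

\begin{theorem}\label{main}
Let $\Pi$ be an algebraic model of $\M$. Suppose that the $\mu_\alpha$ are
rational, or that $\Pi=1$. Then there is an integer $N\ge1$ such that
\[
\tau_I^{\,N}\in\PP\,,\qquad e^{NG}\in\PP\,.
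\]
In particular, if the prepotential of a semisimple Frobenius manifold has
algebraic third derivatives, then $\tau_I$ and $e^G$ are algebraic functions of
the flat coordinates.
\end{theorem}

Under a transversality condition, which is automatic if all
$|\mu_\alpha|\le\frac12$, the transcendental part can be written down
(Theorem \ref{explicit}):
\begin{equation}
\tau_I=f^{1/N}\prod_\nu\Delta_\nu^{\,\nu/2}\,,\qquad f\in k\,.
\label{product}
\end{equation}
Here $\nu$ runs over the eigenvalues of $\mu$ and the $\Delta_\nu$ are minors of
$\Pi$.

The shape of (\ref{product}) is that of the genus one formula of \cite{BCOV}.
The way in which $dG$ changes with the flat structure is known \cite{MR,CI}; what
is new is that the remaining factor is algebraic. The nearest general results
belong to a different subject. Reznikov \cite{R} proved that the Chern--Simons
classes of degree at least two of a flat bundle on a projective variety are
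torsion, and Iyer and Simpson \cite{IS} have extended this to logarithmic
connections with quasi-unipotent local monodromy. In view of the Riemann--Roch
theorem of \cite{BE}, Theorem \ref{main} may be seen as a counterpart of these
results for the $\tau$-function. Neither they nor their methods are used here.

The idea of the proof is to reduce $d\log\tau_I$ modulo a prime $p$. Its
$p$-curvature turns out to be a sum of two local terms, from $z=0$ and
$z=\infty$, and these are cancelled by the periods. One then applies the rank one
case of Grothendieck's conjecture, due to D.~and G.~Chudnovsky \cite{CC}; see
\cite{Ka} for the reduction to curves and \cite{A} for arbitrary ground fields.

\begin{theorem}\label{chud}
Let $\omega=\sum\omega_l\,dy_l$ be a closed rational one-form on $Y$, where the
$y_l$ are a transcendence basis of $k$ over $\CC$. Spread these data out over a
finitely generated subring of $\CC$. Suppose that, at every closed point of a
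dense open subset of the spectrum of this ring,
\[
\omega_l^{\,p}+(\pal/\pal y_l)^{p-1}\omega_l=0\qquad\text{for all }l\,,
\]
where $p$ is the residue characteristic. Then $N\omega=d\log f$ for some
$N\geq1$ and $f\in k^\times$.
\end{theorem}

\noindent The $p$-curvature has been studied for determinant bundles on moduli of
connections in \cite{BT}, and for the isomonodromy equations themselves in
\cite{LL}.

Section 2 extends $d\log\tau_I$ to arbitrary frames, and section 3 computes its
$p$-curvature. Theorem \ref{main} and formula (\ref{product}) are proved in
section 4. Section 5 gives a topological criterion for the existence of an
algebraic model, and section 6 finds the residues of $dG$ along arbitrary
caustics. Schlesinger systems are treated in an appendix.

\section{Lattices at infinity and the $\tau$-function}

In this section and the next, $k$ is any field, of characteristic zero or
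$p>\max(n,2)$, with a derivation $\pal$, also written as a dot. The coefficient
of $z^l$ in a series $X$ is denoted by $X_l$. A {\sl system} is a pair of
commuting operators
\[
Z=\theta+A\,,\qquad D=\pal+B\,,\qquad A,B\in z^{-1}M_n(k[z])\,,
\]
on $k[z,z^{-1}]^n$ such that $A_{-1}=-\sum u_iP_i$ and
$B_{-1}=\sum\dot u_iP_i$, where the $u_i\in k$ are distinct and the $P_i$ are
complementary projectors. Changes of frame in $GL_n(k[z])$ preserve these
conditions. The $P_i$ have rank one for a Frobenius manifold, and higher ranks
are needed only in the appendix.

The usual splitting lemma gives $R\in GL_n(k[[z]])$ such that
$RZR^{-1}=\theta+\hat A$ and $RDR^{-1}=\pal+\hat B$, where
\[
\hat A=\bigoplus_i\bigl(-u_iz^{-1}+a_i\bigr)\,,\qquad
\hat B=\bigoplus_i\bigl(\dot u_iz^{-1}+b_i\bigr)
\]
and the $a_i,b_i$ are matrix power series. The recursion for $R$ involves only
$Z$, and divides only by the differences $u_i-u_j$. The matrix $\hat B$ is block
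diagonal because each off-diagonal block $X$ satisfies
$\theta X+\hat A_iX-X\hat A_j=0$, and so can have no lowest term. Multiplying
each block of $R$ by a scalar $1+c_iz$, one arranges the first of the equalities
\begin{equation}
\tr a_{i,1}=0\,,\qquad \tr b_{i,1}=0\,.
\label{norm}
\end{equation}
The second follows from $[Z,D]=0$. Put $D_i=\pal+b_{i,0}$; it commutes with
$a_{i,0}$. When the frame is changed, $R$ is changed so that $\hat A$ and
$\hat B$ stay the same.

Let $H_-=z^{-1}k[z^{-1}]^n$, and let $P_-$ be the projection of $k((z))^n$ onto
$H_-$ along $k[[z]]^n$. For a $k[[z^{-1}]]$-lattice $\La\subset k((z^{-1}))^n$
put
\[
W=k[z,z^{-1}]^n\cap\La\,,\qquad q=P_-R:\;W\to H_-\,.
\]
The lattice is {\sl admissible} if it is stable under $Z$ and $D$ and $q$ is
surjective. The operators induced on $\La/z^{-1}\La$ are written $Z_\infty$ and
$D_\infty$, and the eigenvalues of $Z_\infty$ are the {\sl exponents} of $\La$.
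By the Birkhoff--Grothendieck theorem there is an {\sl adapted frame}, that is, a
basis $s_j$ of $k[z]^n$ such that vectors $z^{m_j}s_j$ form a basis of $\La$.
Surjectivity of $q$ means that all $m_j\ge-1$. In an adapted frame, with
$m={\rm diag}(m_j)$, define
\begin{equation}
\omega(\La)=\tr\bigl((m+1)B_0\bigr)+\tr\bigl(B_{-1}R_0^{-1}R_1\bigr)\,.
\label{omega}
\end{equation}

This is the connection form of a determinant line, as in the Grassmannian
description of $\tau$-functions \cite{SW}. It will be handled with traces of
finite rank operators, in the manner of Tate \cite{T}. For $X\in M_n(k((z)))$ let
$T(X)=P_-X$, acting on $H_-$. If $Q\in M_n(k[[z]])$ then
\begin{equation}
T(QX)=T(Q)T(X)\,,\qquad
\tr\bigl(T(XQ)-T(X)T(Q)\bigr)=\sum_{l\ge1}l\tr(X_{-l}Q_l)=\tr(X\,\theta Q)_0\,,
\label{toeplitz}
\end{equation}
the operator in the second formula being $P_-X(1-P_-)Q$, which has finite rank.
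Let $r=\dim\ker q$. Any linear map $\pi:W\to k^r$ which is bijective on $\ker q$
gives an isomorphism $\iota=(\pi,q):W\to k^r\oplus H_-$. Put
\[
D_-=\pal+T(\hat B)\,,\qquad
\omega_\pi=\tr\bigl(\iota D\iota^{-1}-\pal\oplus D_-\bigr)\,.
\]
This operator has finite rank, since $qD-D_-q=P_-\hat B(1-P_-)R$ has.

\begin{lemma}\label{frames}
a) If $\pi$ takes the polynomial part in an adapted frame, in the basis $z^ls_j$
$(0\le l\le m_j)$, then $\omega_\pi=\omega(\La)$.

b) If $\pi=g\pi'$ on $\ker q$, with $g\in GL_r(k)$, then
$\omega_{\pi'}=\omega_{\pi}+\pal\log\det g$.
\end{lemma}

\noindent{\bf Proof~} a) Here $W=\ker q\oplus H_-$ and $\iota=1\oplus T(R)$. The
first diagonal block contributes $\tr((m+1)B_0)$. Since
$B=R^{-1}\dot R+R^{-1}\hat BR$, the second is conjugate to
\[
\pal+T(B)-T(R)^{-1}D_-T(R)=T(R^{-1}\hat BR)-T(R^{-1}\hat B)\,T(R)\,.
\]
By (\ref{toeplitz}) its trace is
$\tr(R_0^{-1}\hat B_{-1}R_1)=\tr(B_{-1}R_0^{-1}R_1)$.

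b) One has $\iota=\gamma\iota'$, where $\gamma$ is block triangular with diagonal
blocks $g$ and $1$. Hence
$\omega_{\pi'}-\omega_\pi=\tr(\gamma^{-1}[\pal\oplus D_-,\gamma])
=\tr(g^{-1}\dot g)$. \qed

\medskip

Write $\equiv$ for equality modulo $\pal\log k^\times$. By the lemma,
$\omega(\La)$ is independent of the adapted frame up to $\equiv$. For a
finite-dimensional space $\mathcal V$ with a connection, let $\delta(\mathcal V)$
be the trace of the connection matrix in some basis. This too is well defined up
to $\equiv$.

\begin{lemma}\label{compare}
Suppose that in some frame $A=A_{-1}z^{-1}+V$ and $B=B_{-1}z^{-1}+B_0$. Then the
lattice $\Lf=z^{-1}k[[z^{-1}]]^n$ is admissible, and
\begin{equation}
\omega(\Lf)=-\sum_{i<j}\tr(P_iVP_jV)\;\pal\log(u_i-u_j)\,.
\label{flat}
\end{equation}
Every lattice $\La\supset\Lf$ stable under $Z$ and $D$ is admissible, and
\begin{equation}
\omega(\La)\equiv\omega(\Lf)+\delta(\La/\Lf)\,.
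\label{change}
\end{equation}
\end{lemma}

\noindent{\bf Proof~} For $\Lf$ one has $m=-1$, and one may suppose that $R_0=1$.
The terms of order $z^0$ in $RA=\theta R+\hat AR$ give
\[
a_{i,0}=V_{ii}\,,\qquad (R_1)_{ij}=-\frac{V_{ij}}{u_i-u_j}\quad(i\ne j)\,.
\]
The trace of the $i$-th diagonal block in order $z^1$ gives, by (\ref{norm}),
$\tr(R_1)_{ii}=\sum_{j\ne i}\tr\bigl((R_1)_{ij}V_{ji}\bigr)$. As
$\omega(\Lf)=\sum\dot u_i\tr(R_1)_{ii}$, this proves (\ref{flat}).

The subspace $W^\flat=W\cap\Lf$ is stable under $D$, is mapped bijectively onto
$H_-$ by $q$, and satisfies $W/W^\flat=\La/\Lf$. Take for $\pi$ the map onto this
quotient. Then $\iota D\iota^{-1}$ is block triangular, and its diagonal blocks
contribute $\delta(\La/\Lf)$ and $\omega(\Lf)$ to $\omega_\pi$. Now apply Lemma
\ref{frames}. \qed

\section{The $\tau$-function in characteristic $p$}

Recall Jacobson's formula. In an associative algebra of characteristic $p$, the
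element $(x+y)^p-x^p-y^p$ is a universal Lie polynomial of degree $p$ in $x$ and
$y$, whose part linear in $y$ is $({\rm ad}\,x)^{p-1}y$.

\begin{lemma}\label{jacobson}
Let $k$ have characteristic $p$, let $\nabla$ be a connection for $\pal$ on a
$k$-vector space of any dimension, and let $h$ be a linear operator of finite
rank. Then
\[
\tr[\nabla,h]=\pal\tr h\,,\qquad
\tr\bigl((\nabla+h)^p-\nabla^p\bigr)=(\tr h)^p+\pal^{p-1}\tr h\,.
\]
\end{lemma}

\noindent{\bf Proof~} The first formula is the Leibniz rule if $h$ has rank one,
and follows in general by additivity. For the second use Jacobson's formula. The
Lie terms of degree at least two in $h$ are sums of commutators of finite rank
operators, and so are traceless. Also $\tr h^p=(\tr h)^p$. \qed

\medskip

The next result is the main step.

\begin{prop}\label{pcurv}
Let $k$ have characteristic $p>\max(n,2)$ and let $\pal^p=0$. If $\La$ is
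admissible and $\omega=\omega(\La)$, then
\begin{equation}
\omega^p+\pal^{p-1}\omega=
\tr\Bigl(D_\infty^{\,p}\Bigl(1+\frac{Z_\infty+Z_\infty^{\,p}}2\Bigr)\Bigr)
-\sum_i\tr\Bigl(D_i^{\,p}\;\frac{a_{i,0}+a_{i,0}^{\,p}}2\Bigr)\,.
\label{pformula}
\end{equation}
\end{prop}

\noindent{\bf Proof~} Work in an adapted frame. The operators $\Phi=D^p$ and
$\Psi=Z^p-Z$ are linear over $k[z,z^{-1}]$, commute with $Z$ and $D$, and
preserve $\La$. They induce $\Phi_\infty=D_\infty^p$ and
$\Psi_\infty=Z_\infty^p-Z_\infty$ on $\La/z^{-1}\La$. By Jacobson's formula the
blocks of $\hat\Phi=R\Phi R^{-1}$ and $\hat\Psi=R\Psi R^{-1}$ are
\begin{align*}
\hat\Phi_i&=\dot u_i^{\,p}z^{-p}+f_i\,, & f_i&=(\pal+b_i)^p\,,\\
\hat\Psi_i&=-u_i^{\,p}z^{-p}+g_i\,, & g_i&=(\theta+a_i)^p-(\theta+a_i)\,.
\end{align*}
Here $f_i$ and $g_i$ are matrix power series, with $f_{i,0}=D_i^p$ and
$g_{i,0}=a_{i,0}^p-a_{i,0}$. They commute with $\theta+a_i$, so their traces lie
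in $k[[z^p]]$. Put
\[
x=\sum_iu_i^{\,p}\tr f_{i,p}\,,\qquad y=\sum_i\dot u_i^{\,p}\tr g_{i,p}\,.
\]
Lemma \ref{jacobson}, applied to the derivation $\theta=\theta^p$ of $k((z))$,
gives $\tr g_i=(\tr a_i)^p+\theta^{p-1}\tr a_i-\tr a_i$. Hence, by (\ref{norm}),
\begin{equation}
\tr g_{i,p}=-\tr a_{i,p}\,.
\label{gp}
\end{equation}

\smallskip
{\sl Step 1: the operator $D_-^p-T(\hat\Phi)$ has finite rank and trace zero.}
In the $i$-th block $D_-=\xi+\zeta$, where $\xi=\pal+T(b_i)$, $\zeta=\dot u_iS$
and $S=T(z^{-1})$. One has $\xi^p=T(f_i)$ and $\zeta^p=T(\dot u_i^pz^{-p})$, so
only the Lie terms in Jacobson's formula remain. The space $\mathfrak f$ of
traceless operators of finite rank is stable under ${\rm ad}\,\zeta$, and by
Lemma \ref{jacobson} under ${\rm ad}\,\xi$. It contains $[T(b_i),S]$, whose trace
is $\tr b_{i,1}=0$ by (\ref{toeplitz}) and (\ref{norm}). So for $c\in k$ one has
$[\xi,cS]=\dot cS$ modulo $\mathfrak f$, and $[\zeta,cS]=0$. Modulo
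$\mathfrak f$, the Lie terms therefore reduce to $(\pal^pu_i)S=0$.

\smallskip
{\sl Step 2: reduction to local terms.} Take $\iota$ as in Lemma
\ref{frames}(a). By Lemma \ref{jacobson} and Step 1,
\[
\omega^p+\pal^{p-1}\omega=\tr\bigl(\iota\Phi\iota^{-1}-0\oplus T(\hat\Phi)\bigr)\,.
\]
The first diagonal block contributes $\tr((m+1)\Phi_0)$. The second is conjugate
to $T(\Phi)-T(\Phi R^{-1})T(R)$, whose trace is $\tr(\Phi R^{-1}\theta R)_0$.
Since $R^{-1}\theta R=A-R^{-1}\hat AR$,
\[
\omega^p+\pal^{p-1}\omega=\tr\bigl((m+1)\Phi_0\bigr)+\tr(\Phi A)_0
-\tr(\hat\Phi\hat A)_0\,.
\]
The matrices $z^{-m}\Phi z^m$ and $z^{-m}Az^m+m$ are regular at $z=\infty$, with
values $\Phi_\infty$ and $Z_\infty$. So the first two terms add up to
$\tr(\Phi_\infty(1+Z_\infty))$. By (\ref{gp}), and because $\tr f_{i,1}=0$, one
has $\tr(\hat\Phi\hat A)_0=-y+\sum\tr(f_{i,0}a_{i,0})$. Thus
\begin{equation}
\omega^p+\pal^{p-1}\omega=\tr\bigl(\Phi_\infty(1+Z_\infty)\bigr)
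-\sum_i\tr(f_{i,0}\,a_{i,0})+y\,.
\label{step2}
\end{equation}

\smallskip
{\sl Step 3: two relations between $x$ and $y$.} Put $w=z^p$. Each trace
$\tr(\Phi^a\Psi^b)$ is a Laurent polynomial in $z$, is regular at infinity, and
is killed by $\theta$. So it lies in $k[w^{-1}]$. In particular the constant term
of $\tr(\Phi\Psi)$ is its value at infinity:
\begin{equation}
y-x+\sum_i\tr(f_{i,0}\,g_{i,0})=\tr(\Phi_\infty\Psi_\infty)\,.
\label{rel1}
\end{equation}

Let $(\lambda_j,\rho_j)$, $j=1,\ldots,n$, be the joint eigenvalues of the
commuting matrices $\Phi$ and $\Psi$. As $p>n$, Newton's identities show that
$\prod_j(v-\lambda_j-c\rho_j)$, as a polynomial in $v$ and $c$, has coefficients
in $k[w^{-1}]$. Hence the $\lambda_j,\rho_j$ are integral over $k[w^{-1}]$. They
generate a Galois extension of $\bar k(w)$, whose group permutes the pairs and so
has order prime to $p$. It follows that
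\[
\Omega=\sum_j\lambda_j\,\frac{d\rho_j}{dw}\,dw
\]
is a rational one-form on the $w$-line, and that $\lambda_j,\rho_j$ have Puiseux
expansions at every point. At each point other than $w=0$, including infinity,
these expansions have no negative powers. There $\Omega$ has order greater than
$-1$, and so has no pole. Its residue at $w=0$ must therefore vanish.

At $w=0$ the pairs are $(\dot u_i^pw^{-1}+\lambda',\,-u_i^pw^{-1}+\rho')$, where
$(\lambda',\rho')$ runs over the joint eigenvalues of $f_i$ and $g_i$. The series
$\lambda',\rho'$ have no negative powers, so the terms $\lambda'd\rho'$ do not
contribute to the residue. What is left is the residue of
\[
\sum_i\bigl(\dot u_i^{\,p}u_i^{\,p}w^{-3}dw+\dot u_i^{\,p}w^{-1}\,d\tr g_i
+u_i^{\,p}w^{-2}\tr f_i\,dw\bigr)\,,
\]
which is $y+x$. So $x=-y$, and (\ref{rel1}) gives
$2y=\tr(\Phi_\infty\Psi_\infty)-\sum\tr(f_{i,0}\,g_{i,0})$. Substituting this
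into (\ref{step2}) gives (\ref{pformula}). \qed

\section{The $G$-function for algebraic models}

From now on $k=\CC(Y)$. A system will consist of $Z$ together with a flat
connection $D$, such that the conditions of section 2 hold for every derivation
of $k$ over $\CC$. Then $\omega(\La)$ and $\delta(\mathcal V)$ are rational
one-forms. Lemmas \ref{frames} and \ref{compare} hold as identities of one-forms,
since the changes of basis in them do not depend on the derivation.

If the eigenvalues of $Z_\infty$ and of the $a_{i,0}$ are rational numbers, their
generalized eigenspaces are preserved by $D_\infty$ and $D_i$ respectively. Let
$\delta_{\infty,\sigma}$ and $\delta_{i,\sigma}$ be the forms $\delta$ of the
eigenspaces with eigenvalue $\sigma$.

\begin{prop}\label{torsion}
Suppose that these eigenvalues are rational and that the form
\[
\tilde\omega=\omega(\La)-\sum_\sigma(1+\sigma)\,\delta_{\infty,\sigma}
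+\sum_{i,\sigma}\sigma\,\delta_{i,\sigma}
\]
is closed. Then $N\tilde\omega=d\log f$ for some $N\geq 1$ and $f\in k^\times$.

If $\La=\Lf$ as in Lemma \ref{compare} and $VB_0=0$, the same holds with the
terms $\delta_{\infty,\sigma}$ omitted and with no assumption on the exponents.
\end{prop}

\noindent{\bf Proof~} Choose a model of an affine open subset of $Y$, smooth with
geometrically connected fibres over a finitely generated ring, on which the $y_l$
are \'etale coordinates. Shrink it until $1/n!$, $(u_i-u_j)^{-1}$, $A$, $B$,
$R_0^{\pm1}$, and the chosen bases of the eigenspaces together with their duals,
are all regular. Then so is every coefficient of $R$. All the data may now be
reduced at closed points of large characteristic, where $(\pal/\pal y_l)^p=0$.

On its $\sigma$-eigenspace, $\frac12(Z_\infty+Z_\infty^p)$ is $\sigma$ plus a
nilpotent operator commuting with $D_\infty^p$, because $\sigma^p=\sigma$. By
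Lemma \ref{jacobson} the trace of $D_\infty^p$ on this space is
$\delta_{\infty,\sigma}^p+\pal^{p-1}\delta_{\infty,\sigma}$. The same remarks
apply to $a_{i,0}$ and $D_i$. As $h\mapsto h^p+\pal^{p-1}h$ is linear over
$\mathbb F_p$, formula (\ref{pformula}) says that
$\tilde\omega^p+\pal^{p-1}\tilde\omega=0$. Theorem \ref{chud} now applies.

In the second case $Z_\infty=V-1$, so the term at infinity in (\ref{pformula}) is
$\frac12\tr(D_\infty^p(V+V^p))$. Since $D_\infty V=VD_\infty=V\pal$, one has
$D_\infty^pV=V\pal^p=0$, and this term vanishes. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}~} In the algebraic frame the connection
(\ref{first}) is a system over $k$. The field $\PP$ is closed under
differentiation, and contains the entries of $\U$ and of $X\circ$: this is read
off from the equations expressing that $\Pi$ is a gauge transformation. Over
$\PP$, the flat frame is of the type considered in Lemma \ref{compare}, with
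$V=\mu$ and $B_0=0$. As $\mu$ is skew-symmetric, $a_{i,0}=\mu^i_i=0$. By
(\ref{G}) and (\ref{flat}),
\[
\omega(\Lf)=2\,d\log\tau_I\,.
\]
Moreover $J^2\in\PP$, since $J^2$ is a constant multiple of the product of the
squared lengths of the idempotents $P_ie$, where $e$ is the unit. So it suffices
to treat $\tau_I$. If $\Pi=1$, the second part of Proposition \ref{torsion} gives
the result.

Now let the $\mu_\alpha$ be rational. Over $\PP$ the operator $Z$ is regular
singular at infinity, with exponents congruent to the $\mu_\alpha$ modulo
$\mathbb Z$. These properties are insensitive to field extensions. So for each
real $c$ there is over $k$ a unique $Z$-stable lattice $\La_c$ with exponents in
$(c-1,c]$, the canonical lattice of \cite{De}. These lattices increase with $c$,
and $\La_{c+1}=z\La_c$.

Each $\La_c$ is stable under $D$. Indeed, for large $l$, $D$ induces a linear map
$\La_c/z^{-l}\La_c\to z^l\La_c/\La_c$ commuting with $Z$. This map is zero,
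because $Z$ has disjoint spectra on the two spaces.

Take $\La=\La_c$, with $c$ so large that $\La\supset\Lf$ over $\PP$. By
(\ref{first}), $D$ induces the trivial connection on each
$z^j\Lf/z^{j-1}\Lf$. Both $\La/\Lf$ and the generalized eigenspaces of $Z_\infty$
are subquotients of some $z^l\Lf/z^{-l}\Lf$. By the Jordan--H\"older theorem,
they are iterated extensions of trivial connections over $\PP$. Hence
$\delta(\La/\Lf)$ and all the $\delta_{\infty,\sigma}$ lie in $d\log\PP^\times$,
and (\ref{change}) gives
\[
\tilde\omega-2\,d\log\tau_I\;\in\;\mathbb Q\cdot d\log\PP^\times\,.
\]
In particular $\tilde\omega$ is closed. By Proposition \ref{torsion} it lies in
$\mathbb Q\cdot d\log k^\times$, and so a power of $\tau_I$ lies in $\PP$. \qed

\medskip

The proof also explains the name of $\PP$. The matrix $\Pi$ is determined
rationally by the horizontal subspace $\Lf/z^{-l}\La$ of $\La/z^{-l}\La$, for
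large $l$, together with a horizontal basis of $\Lf/z^{-1}\Lf$. So $\PP$ lies in
the field generated by the solutions of a linear differential system over $k$.

Call $\Pi$ {\sl triangular} if the coefficient of $z^j$ in $\Pi^\beta_\alpha$
vanishes unless $\mu_\beta+j\le\mu_\alpha$. The diagonal block with indices
$\mu_\alpha=\mu_\beta=\nu$ is then independent of $z$. Let $\Delta_\nu$ be its
determinant.

\begin{theorem}\label{explicit}
Let $\Pi$ be an algebraic model and let the $\mu_\alpha$ be rational. Suppose
that $\U^\beta_\alpha=0$ on $\BB$ whenever $\mu_\beta>\mu_\alpha+1$. Then $\Pi$
can be made triangular by right multiplication by an element of $GL_n(k[z])$, and
for any triangular model
\[
G=\frac12\sum_\nu\nu\log\Delta_\nu-\frac1{24}\log J+\frac1N\log f
\]
with $N\ge1$ and $f\in k^\times$.
\end{theorem}

\noindent{\bf Proof~} By the hypothesis on $\U$, the lattice spanned by the
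$z^j\pal_\alpha$ with $\mu_\alpha+j\le c$ is stable under $Z$. It has the basis
$z^{m_\alpha}\pal_\alpha$, where $m_\alpha=\lfloor c-\mu_\alpha\rfloor$. The term
$z^{-1}\U$ lowers the power of $z$, so the exponents are the numbers
$\mu_\alpha+m_\alpha$. By uniqueness, this lattice is $\La_c$. In particular it
is defined over $k$.

Let $\HH$ be the $k[z]$-span of the algebraic frame. Over $\PP$, the image of
$\HH\cap\La_\nu$ in $\HH/z\HH$ is spanned by the $\pal_\alpha$ with
$\mu_\alpha\le\nu$. Choose $s_\alpha\in\HH\cap\La_{\mu_\alpha}$ inducing
$k$-bases of the successive quotients of this filtration. The matrix expressing
the $s_\alpha$ in the flat frame is triangular, with invertible diagonal blocks.
So the $s_\alpha$ form a basis of $\HH$, which proves the first claim.

For a triangular model, both $(s_\alpha)$ and $(\pal_\alpha)$ are adapted to
$\La=\La_c$. Take $c$ large and write $m_\nu=\lfloor c-\nu\rfloor$. In the flat
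frame (\ref{omega}) equals $2\,d\log\tau_I$. The two bases $z^ls_\alpha$ and
$z^l\pal_\alpha$ of $\ker q$ differ by a matrix of determinant
$\prod\Delta_\nu^{m_\nu+1}$. So in the algebraic frame, by Lemma \ref{frames},
\[
\omega(\La)=2\,d\log\tau_I+\sum_\nu(m_\nu+1)\,d\log\Delta_\nu\,.
\]
The generalized $\sigma$-eigenspace of $Z_\infty$ is isomorphic to
$\La_\sigma/\La_{<\sigma}$. This has the two bases $z^{m_\alpha}s_\alpha$ and
$z^{m_\alpha}\pal_\alpha$, with $\mu_\alpha+m_\alpha=\sigma$, and in the second
the connection matrix is strictly triangular. Hence
$\delta_{\infty,\sigma}=\sum_{\nu+m_\nu=\sigma}d\log\Delta_\nu$. Altogether
\[
\tilde\omega=2\,d\log\tau_I-\sum_\nu\nu\,d\log\Delta_\nu\,,
\]
and Proposition \ref{torsion} gives (\ref{product}). \qed

\medskip

\noindent{\bf Example~} For the Jacobi group of type $A_l$ the spectrum lies in
$[-\frac12,\frac12]$, and the extreme eigenvalues are simple. The flat field with
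$\mu=-\frac12$ corresponds to the normalized holomorphic differential on the
elliptic curve. So $\Delta_{-1/2}$ is a period $\varpi$ of an algebraic
differential, and by duality $\Delta_{1/2}=\varpi^{-1}$, both up to algebraic
factors. The other flat fields are fixed by their principal parts, which are
algebraic. Thus $\tau_I$ is an algebraic multiple of $\varpi^{-1/2}$. By the
classical formula for the discriminant, this is an algebraic multiple of the
reciprocal of the Dedekind function. This accounts for the appearance of that
function in the appendix of \cite{St}, and agrees with \cite{KS}.

\section{The $G$-function for finite braid orbits}

Fix $\nu\in\CC$ such that neither $\nu$ nor any $\mu_\alpha+\nu$ is an integer.
The second structure connection with parameter $\nu$ is
\begin{equation}
\nabla=d+\sum_i(\mu+\nu-1)P_i\;d\log(\lambda-u_i)\,.
\label{second}
\end{equation}
Its monodromy $\rho$ in the $\lambda$-plane is generated by $n$
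pseudo-reflections, and is determined by the Stokes matrix of $\M$ \cite{D2}.

\begin{prop}\label{topological}
Suppose that the $u_i$ are regular functions on $Y$ with pairwise distinct
values. Suppose also that the local system defined by (\ref{second}) over $\BB$
extends to
\[
\mathcal X=\{(y,\lambda)\in Y\times\CC\,:\,\lambda\ne u_i(y)\text{ for all }i\}\,.
\]
Then $\M$ has an algebraic model over $Y$.
\end{prop}

\noindent{\bf Proof~} On $K[z,z^{-1}]^n$ put $\lambda=-z(Z+\nu)$ and
$\nabla_\lambda=-z^{-1}$, so that $[\nabla_\lambda,\lambda]=1$. For $v\in K^n$,
\[
\lambda(z^jv)=z^j\,\U v-z^{j+1}(\mu+\nu+j)v\,.
\]
Hence $\HH_K=K[z]^n$ is free over $K[\lambda]$ on the flat frame, and
$z^{-1}\HH_K$ is also free of rank $n$. The case $j=0$ shows that
$\nabla_\lambda$ and $D$ act on $\HH_K=K[\lambda]^n$ by (\ref{second}).

The residues of (\ref{second}) have eigenvalues $0$ and $\nu-1$. By \cite{De},
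the local system on $\mathcal X$ comes from an algebraic logarithmic connection
on $Y\times\mathbb P^1$ with these eigenvalues along $\lambda=u_i$. By uniqueness
of such extensions, this connection is isomorphic to (\ref{second}) over
$\BB\times\CC$, and the isomorphism is meromorphic along $\lambda=\infty$. Its
sections over the affine line over $k$ thus form a $k[\lambda]$-submodule
$\HH\subset\HH_K$ with $\HH\otimes_kK=\HH_K$, and $\nabla_\lambda$ and $D$ map
$\HH$ into $\HH\otimes_{k[\lambda]} k(\lambda)$.

For $h\in\HH$, the vectors $zh$ and $zDh$ are the unique solutions $h'\in\HH_K$
of $\nabla_\lambda h'=-h$ and $\nabla_\lambda h'=-Dh$ respectively. These linear
equations are defined over $k$, so their solutions lie in $\HH$. Therefore $\HH$
is stable under $z$, $zD$ and $zZ=-\lambda-\nu z$. It is a free $k[z]$-module of
rank $n$, since $\HH_K$ is free of rank $n$ over $K[z]$. Any basis is an
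algebraic frame. \qed

\medskip

The passage from finite orbits to algebraic families in the next result is
standard; compare \cite{C}.

\begin{theorem}
Suppose that $\rho$ is irreducible, that its conjugacy class has a finite orbit
under the braid group, and that the $\mu_\alpha$ are rational. Then $\M$ has an
algebraic model over a finite cover of the space of configurations
$(u_1,\ldots,u_n)$, and a power of $e^G$ lies in its period field.
\end{theorem}

\noindent{\bf Proof~} Let $Y$ be the cover defined by the stabilizer of the class
of $\rho$ in the pure braid group. A continuous section
$\lambda=u_1+\epsilon(y)$, with $\epsilon$ small and positive, makes
$\pi_1(\mathcal X)$ a semidirect product of a free group and $\pi_1(Y)$. In it,
$\pi_1(Y)$ commutes with the small loop $\gamma$ around $u_1$. Each element of
$\pi_1(Y)$ is represented by an intertwiner, which is unique up to a scalar and
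commutes with $\rho(\gamma)$. Normalize it to fix the eigenvector of
$\rho(\gamma)$ whose eigenvalue is not $1$. This extends $\rho$ to
$\pi_1(\mathcal X)$. Now apply Proposition \ref{topological} and Theorem
\ref{main}. \qed

\section{The $G$-function along arbitrary caustics}

To find the algebraic factor in $e^G$ one needs its order along each caustic. For
caustics of type $I_2(h)A_1^{n-2}$ this was found by Hertling \cite{He}, and it
is the starting point of \cite{St}. The next result covers every caustic, and
needs no algebraic model.

Let $\M$ be generically semisimple, and let $\varphi$ be any holomorphic function
near a point of $\M$ such that the form $d\varphi(X\circ X')$ is nondegenerate.
Off the caustic write $\varphi_i=\pal\varphi/\pal u_i$ and
$\varphi_{ij}=\pal^2\varphi/\pal u_i\pal u_j$, and put
\[
\Theta(\varphi)=\frac18\sum_{i<j}(u_i-u_j)\,
\frac{\varphi_{ij}^{\,2}}{\varphi_i\varphi_j}\;d(u_i-u_j)
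-\frac1{48}\sum_id\log\varphi_i\,.
\]
Apart from $\varphi$, this involves only the multiplication and the Euler field.

\begin{theorem}\label{caustic}
For every such $\varphi$, the form $dG-\Theta(\varphi)$ extends holomorphically
across the caustic. In particular the polar part of $dG$ depends only on the
$F$-manifold $(\M,\circ,e,E)$.
\end{theorem}

\noindent{\bf Proof~} In this proof $\pal_i=\pal/\pal u_i$. Let $\eta$ be the
Egoroff potential, so that the metric is $\sum\eta_i\,du_i^2$. Its Christoffel
symbols give $\mu^j_i=(u_i-u_j)\eta_{ij}/(2\eta_j)$, and so (\ref{G}) reads
$dG=\Theta(\eta)$.

The gradient of $\varphi$ is an invertible vector field with canonical components
$\varphi_i/\eta_i$. Locally it has a holomorphic logarithm $\ell$ for the
multiplication, with components $\ell_i=\log(\varphi_i/\eta_i)$. For a
holomorphic vector field $X=\sum X_i\pal_i$, let $L_X$ be the holomorphic
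endomorphism $({\rm Lie}_\ell\,\circ)(X,\cdot)$. Its canonical components are
\[
(L_X)^i_j=(X_i-X_j)\,\pal_j\ell_i\quad(i\ne j)\,,\qquad (L_X)^i_i=X(\ell_i)\,.
\]
The vector field $v=[E,\ell]+\ell$ is holomorphic, with components $E(\ell_i)$.
Therefore
\begin{align*}
\sum_{i\ne j}(u_i-u_j)(X_i-X_j)\,\pal_j\ell_i\,\pal_i\ell_j
&=\tr\bigl((v\circ{}-L_E)L_X\bigr)\,,\\
\sum_{i\ne j}(u_i-u_j)(X_i-X_j)\,\pal_j\ell_i\;\eta_{ij}/\eta_j
&=2\tr(\mu L_X)\,.
\end{align*}
Since
$\varphi_{ij}^2/(\varphi_i\varphi_j)
=(\pal_j\ell_i+\eta_{ij}/\eta_i)(\pal_i\ell_j+\eta_{ij}/\eta_j)$, it follows that
\[
\bigl(\Theta(\varphi)-dG\bigr)(X)=
\frac1{16}\tr\bigl((v\circ{}-L_E)L_X\bigr)+\frac14\tr(\mu L_X)
-\frac1{48}X\bigl(\tr(\ell\circ)\bigr)\,.
\]
The right-hand side is holomorphic. \qed

\medskip

\noindent{\bf Example~} At a caustic $\kappa=0$ of type $I_2(h)A_1^{n-2}$ one has
$u_1-u_2=\frac4h\kappa^{h/2}$, and one may take
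$\varphi=\kappa+u_3+\cdots+u_n$. Then
\[
\Theta(\varphi)=\Bigl(-\frac{(h-2)^2}{16h}+\frac{h-2}{48}\Bigr)\,d\log\kappa
=-\frac{(h-2)(h-3)}{24h}\,d\log\kappa\,,
\]
which is Hertling's residue.

\medskip

Theorems \ref{main} and \ref{caustic} together show that the general form of $G$
found in \cite{St} holds with no condition on the caustics or on the degrees.

\begin{prop}
Let $\M$ be generically semisimple. Suppose that its structure constants and the
components of $E$ are polynomials in
$t^1,\ldots,t^a,e^{\pm t^{a+1}},\ldots,e^{\pm t^n}$, and let $\kappa_i$ be the
irreducible polynomials defining the caustic. Then, up to a constant,
\[
G=\sum_ir_i\log\kappa_i+\sum_{\beta>a}c_\beta\,t^\beta\,,\qquad
r_i,\,c_\beta\in\mathbb Q\,,
\]
where $r_i$ is the residue of $\Theta(\varphi)$ along $\kappa_i=0$.
\end{prop}

\noindent{\bf Proof~} Theorem \ref{main} applies with $\Pi=1$ on a finite cover
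of $\CC^a\times(\CC^*)^{n-a}$. The form $dG$ is symmetric in the $u_i$, so on
taking a norm one gets $N\,dG=d\log f$ with $f$ rational on
$\CC^a\times(\CC^*)^{n-a}$. Off the caustic $dG=\Theta(\eta)$ is holomorphic, so
$f$ has no zeros or poles there. By unique factorization, $f$ is a product of
powers of the $\kappa_i$ and a monomial in the exponentials. Theorem
\ref{caustic} gives the $r_i$. \qed

\section*{Appendix}

Proposition \ref{torsion} is not special to Frobenius manifolds. Let
$u_1,\ldots,u_n\in k=\CC(Y)$ be distinct, and let $A_1,\ldots,A_n\in M_r(k)$
solve the Schlesinger equations along $Y$:
\[
dA_i=-\sum_{j\ne i}[A_i,A_j]\;l_{ij}\,,\qquad l_{ij}=d\log(u_i-u_j)\,.
\]
Here $A_i$ is a residue matrix, and not a Laurent coefficient. The
$\tau$-function is defined by $d\log\tau=\sum_{i<j}\tr(A_iA_j)\,l_{ij}$
\cite{JMU}. The local frames at the pole $u_i$ are horizontal for the flat
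connection $D_i=d-\sum_{j\ne i}A_j\,l_{ij}$, which commutes with $A_i$. For each
eigenvalue $\sigma$ of $A_i$, let $\Delta_{i,\sigma}$ be the determinant of a
horizontal basis of the generalized eigenspace with respect to a basis over $k$.

\begin{theorem}
If the eigenvalues of the $A_i$ are rational, then
\[
\tau=f^{1/N}\prod_{i,\sigma}\Delta_{i,\sigma}^{\,\sigma}
\]
with $N\ge1$ and $f\in k^\times$. In particular $\tau$ is algebraic if, in
addition, the local frames are algebraic, and it is algebraic whenever the $A_i$
are nilpotent.
\end{theorem}

\noindent{\bf Proof~} Following Harnad's duality \cite{Ha}, form the block
matrices of size $nr$
\[
U=\bigoplus_i u_i1_r\,,\qquad V_{ij}=-A_i\quad(\text{all }i,j)\,,\qquad
\Gamma_{ij}=A_i\,l_{ij}\quad(i\ne j)\,,\qquad
\Gamma_{ii}=-\sum_{j\ne i}A_j\,l_{ij}\,.
\]
Then $[dU,V]=[\Gamma,U]$ and $V\Gamma=0$, and the Schlesinger equations say that
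$dV+\Gamma V=0$. So $Z=\theta-z^{-1}U+V$ and $D=d+z^{-1}dU+\Gamma$ commute, and
form a system for every derivation of $k$. This is all that is used in the proof
of the second part of Proposition \ref{torsion}.

Taking $R_0=1$ one finds $a_{i,0}=-A_i$ and $b_{i,0}=\Gamma_{ii}$, so that $D_i$
is the connection of section 2 and
$\delta_{i,-\sigma}=-d\log\Delta_{i,\sigma}$. By (\ref{flat}),
$\omega(\Lf)=-d\log\tau$. Hence
\[
\tilde\omega=-d\log\tau+\sum_{i,\sigma}\sigma\,d\log\Delta_{i,\sigma}\,.
\]
This form is closed, and the second part of Proposition \ref{torsion} gives the
result. \qed

\end{document}
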